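\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{asm}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\calD}{\mathcal D}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calI}{\mathcal I}

\begin{document}
\title{\bf A Finite-Dimensional Proof of the Infill Estimability Threshold for the Slope Between Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Datta and Stein determined when the slope in a regression between two Gaussian random fields can be recovered from a bounded domain in $\R^d$ in the presence of an unmeasured confounder. Local differencing recovers it if the cross-covariance is smoother than the covariance of the exposure and the exposure is less than $d/2$ degrees smoother than the confounder. If the ratio of the exposure and confounder spectral densities is integrable, no method does. We give short, self-contained proofs of both statements, and of the equivalence theorem for multivariate fields from which they derived the second. For consistency, a single variance bound covers every dimension and every order of differencing. For equivalence, we apply the Gram--Schmidt procedure to finitely many observations and bound their Kullback--Leibler divergence by Bessel's inequality. No operator theory is needed, and each theorem is obtained under weaker hypotheses than in its original form.
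\end{abstract}

\section{Introduction}

We study the regression of a spatial outcome $Y$ on a spatial exposure $X$ when the error is an unobserved process $W$ that may be correlated with $X$. The effect of such confounding on particular estimators has been examined at length \cite{paciorek,guan,bolin}. Datta and Stein \cite{ds} addressed a prior question: \emph{which slopes can be learned at all from one realization of $(X,Y)$ on a bounded region?} For stationary Gaussian random fields (GRFs), their answer consists of a sufficient condition on the covariances near the origin (their Theorems 1--3) and a necessary condition on the spectral densities (their Theorem 5). The latter rests on a criterion for the equivalence of multivariate GRFs (their Theorem 4). For Mat\'ern fields, the two conditions meet where $X$ is $d/2$ degrees smoother than $W$. In this paper we reprove all five theorems.

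We first treat sufficiency. The argument in \cite{ds} handles $d=1$ and $d>1$ separately. For $d>1$ it follows the covariance expansion through each application of the discrete Laplacian, using six auxiliary lemmas and several rate regimes. We use only that a difference operator annihilates polynomials of low degree. Taylor's theorem then bounds the filtered covariances in one step, a trace inequality removes the cross-covariance from the variance, and what remains is one convergent series.

We then treat necessity. The argument in \cite{ds} reduces to ordered spectral densities, builds a Hilbert--Schmidt operator on a weighted Paley--Wiener space, represents it by a kernel, and adapts the proof of a representation theorem of \cite{bachoc}. We replace all of these steps by a bound on the divergence between two finite-dimensional normal distributions that is uniform in the sampling locations. The multivariate criterion and the impossibility theorem each follow in a few lines from the same change of basis, and neither depends on the other.

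\section{Setup and related work}

The data are the values of $(X,Y)$ on a bounded set $\calD\subset\R^d$, where
\begin{equation}\label{eq:model}
Y(s)=X(s)\beta+W(s)
\end{equation}
and $(X,W)$ is a real, zero-mean, stationary GRF. Laws of fields are taken on the product $\sigma$-field. If two values of $\beta$ give equivalent laws, no sequence of estimators is consistent at both, because equivalent measures have the same limits in probability.

The threshold $d/2$ was found for independent $X$ and $W$ by Yu \cite{yu}, through the sample path properties of $X$. Bolin and Wallin \cite{bolin} studied generalized least squares with a fixed $X$. Huang \cite{huang} recently obtained the threshold, boundary included, for fields whose covariances are functions of one Laplace-type operator. That setting supplies a common eigenbasis, which stationary fields restricted to $\calD$ generally lack. For the theorems considered here, the only earlier proofs we know are those of \cite{ds}.

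The tools we use are classical. Taylor expansion of filtered covariances is the standard approach to quadratic variations \cite{istas,kent,anderes,azais}. The trace inequality (\ref{eq:trace}) is elementary, and a related bound appears in \cite[Lemma G.1]{pasemann}. The integral in Lemma \ref{lem:nonzero} comes from the theory of conditionally positive definite functions \cite{micchelli}. The divergence criterion for equivalence is H\'ajek's \cite{hajek}; see also \cite[Chapter III]{ibragimov}. Factoring out the Fourier transform of a compactly supported function and applying Bessel's inequality is the device of Skorokhod and Yadrenko \cite{skorokhod}, and it is used in \cite{bachoc,ds}. Related projection bounds for Hilbert--Schmidt norms appear in \cite{safikhani}. The trace in the proof of Theorem \ref{th:nec} is the one in Driscoll's criterion for paths to lie in a reproducing kernel Hilbert space \cite{driscoll}.

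Our contribution is a shorter route through these tools. In particular, \cite{ds} uses the Skorokhod--Yadrenko bound to control the diagonal entries of an operator, which is why the spectral densities must first be ordered. We use it to control every entry of a finite matrix, and this is already enough for equivalence.

\section{Sufficient conditions for consistent estimability}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, ${}^*$ for the conjugate transpose, and $\iota=\sqrt{-1}$. The letter $M$ denotes a finite constant whose value may change between occurrences. A remainder written as $O(\|u\|^a)$ or $o(\|u\|^a)$ with $a>0$ vanishes at $u=0$. The covariances of a stationary GRF $Z$ are $C_{k\ell}(u)=\cov(Z_k(s+u),Z_\ell(s))$.

\subsection{Consistent estimability in every dimension}

A \emph{filter of order $q\ge1$} is a nonzero, finitely supported real sequence $(w_i)_{i\in\mathbb Z^d}$ with $\sum_iw_iP(i)=0$ for all polynomials $P$ of degree less than $q$. The $q$th difference on the line has order $q$, and the $m$th power of the discrete Laplacian has order $2m$. Fix $L>0$, let $h=L/n$, and put
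\[
D_hZ(s)=\sum_iw_iZ(s+hi).
\]
Let $\calI_n$ be the set of points of the grid $\{0,h,\dots,L\}^d$ at which $D_hZ$ involves only grid values, so that $N=|\calI_n|\asymp h^{-d}$. For a bivariate field $(Z_1,Z_2)$, define
\[
T_{k\ell}=\frac1N\sum_{s\in\calI_n}D_hZ_k(s)\,D_hZ_\ell(s),
\qquad
\hat\beta_n(Z_1,Z_2)=\frac{T_{12}}{T_{11}}.
\]
For the two filters just named, these ratios are the estimators $\mathrm{OLS}_n^{(q)}$ and $\mathrm{LAP}_n^{(m)}$ of \cite{ds}.

\begin{asm}\label{as:local}
Near the origin, the (cross-)covariance function has the form
\[
C(u)=A(\|u\|)+c\|u\|^\alpha+R(u).
\]
Here $A$ is even and analytic, $\alpha>0$ is not an even integer, and $c\neq0$ if $C$ is a marginal covariance. The function $R$ is smooth away from $0$, and $\partial^\gamma R(u)=o(\|u\|^{\alpha-|\gamma|})$ as $u\to0$ for every multi-index $\gamma$, including $\gamma=0$.
\end{asm}

Assumptions 1 and 2 of \cite{ds} each imply this one. Their remainder is $B_0(\|u\|)+r(u)$, where $r$ satisfies the stated bounds and $B_0^{(k)}(t)=o(t^{\alpha-k})$. By the chain rule, $\partial^\gamma\{B_0(\|u\|)\}$ is a sum of terms $B_0^{(k)}(\|u\|)$ times a function that is smooth away from $0$ and homogeneous of degree $k-|\gamma|$. It therefore satisfies the same bounds.

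\begin{theorem}\label{th:suff}
Let $(Z_1,Z_2)$ be a zero-mean stationary GRF on $\R^d$, $d\ge1$. Suppose $C_{11}$ and $C_{22}$ satisfy Assumption \ref{as:local} with $\alpha_{11}<\alpha_{22}+d$, and let the filter have order $q>\alpha_{11}/2$.
\begin{enumerate}
\item[(a)] If, for some $\theta\in\R$ and some polynomial $P$ of degree less than $2q$,
\begin{equation}\label{eq:cross}
C_{12}(u)=P(u)+\theta c_{11}\|u\|^{\alpha_{11}}+o(\|u\|^{\alpha_{11}})\quad\text{as }u\to0,
\end{equation}
then $\hat\beta_n(Z_1,Z_2)\to\theta$ in probability. Two such fields with different values of $\theta$ have orthogonal laws on $[0,L]^d$.
\item[(b)] Let $(Z_1,Z_2)=(X,W)$ and let $Y$ follow (\ref{eq:model}). If $X$ and $W$ are independent, or if $C_{12}$ satisfies Assumption \ref{as:local} with $\alpha_{12}>\alpha_{11}$, then $\hat\beta_n(X,Y)\to\beta$ in probability.
\end{enumerate}
\end{theorem}

Complete proofs are given in the supplementary section after the references. Part (a) contains Theorem 1 of \cite{ds}, and part (b) contains their Theorems 2 and 3. Condition (\ref{eq:cross}) does not require the cross-covariance to be symmetric or differentiable, because the cross-covariance is needed only for the mean of $T_{12}$.

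The threshold can be read from the proof. The mean of $T_{11}$ has order $h^{\alpha_{11}}$, while the variance of $T_{12}$ is $O(h^\lambda)$ for every $\lambda<\min\{\alpha_{11}+\min(\alpha_{22},2q)+d,\,4q\}$. The two hypotheses on the exponents say that $\lambda$ can be taken larger than $2\alpha_{11}$.

\section{Necessary conditions for consistent estimability}

\subsection{Background on weights and divergences}

A stationary GRF has spectral density matrix $F$ if $F$ is integrable and $C(u)=\int e^{\iota u^T\omega}F(\omega)\,d\omega$. We call a positive function $\phi$ on $\R^d$ a \emph{weight} if it is the Fourier transform of a square-integrable function that vanishes outside a bounded set.

For laws $\calP_0,\calP_1$ of a field on $\calD$ and a finite set $S\subset\calD$, let $J_S$ be the sum of the two Kullback--Leibler divergences between their marginals on $S$. If $J_S$ is bounded in $S$, the laws are equivalent, which we write as $\calP_0\equiv\calP_1$ (Lemma \ref{lem:entropy}). In the next two theorems, $\kappa$ is a finite constant that depends only on $\calD$ and the weights.

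\subsection{Equivalence of multivariate fields}

\begin{theorem}\label{th:equiv}
Let $\calP_0,\calP_1$ be the laws on a bounded set $\calD$ of two $p$-variate zero-mean stationary GRFs with spectral densities $F_0,F_1$. Let $\phi_1,\dots,\phi_p$ be weights, and set
\[
\Phi=\diag(\phi_1^2,\dots,\phi_p^2),\qquad H=\Phi^{-1/2}(F_1-F_0)\Phi^{-1/2}.
\]
Suppose that $F_0\ge c\Phi$ and $F_1\ge c\Phi$ for some $c>0$, and that $\int\|H(\omega)\|^2d\omega<\infty$. Then
\[
\sup_SJ_S\le\frac{\kappa}{2c^2}\int\|H(\omega)\|^2\,d\omega,
\]
and $\calP_0\equiv\calP_1$.
\end{theorem}

This contains Theorem 4 of \cite{ds}, where the densities are also assumed to be bounded above by a multiple of $\Phi$. The weights may decay at different rates, so the components need not share a smoothness.

\subsection{A spectral obstruction to estimating the slope}

\begin{theorem}\label{th:nec}
Let $Y$ follow (\ref{eq:model}) on a bounded set $\calD$, where $X$ and $W$ are independent with spectral densities $f_X$ and $f_W$. Suppose that $f_W\ge c\phi^2$ and $\int f_X/\phi^2<\infty$ for some weight $\phi$ and some $c>0$. Then the laws of $(X,Y)$ under any two slopes $\beta_0,\beta_1$ satisfy
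\[
\sup_SJ_S\le\frac{\kappa(\beta_1-\beta_0)^2}{c}\int\frac{f_X(\omega)}{\phi(\omega)^2}\,d\omega.
\]
These laws are therefore equivalent, and $\beta$ is not consistently estimable.
\end{theorem}

Theorem 5 of \cite{ds} assumes, among other things, that $c_1\phi_W^2\le f_W\le c_2\phi_W^2$ for a weight $\phi_W$ and that $\int f_X/f_W<\infty$. It follows by taking $\phi=\phi_W$, since $f_X/\phi_W^2\le c_2f_X/f_W$. Its other hypotheses, including a weight for $f_X$ and a bound on $f_X/f_W$, are not needed.

\section{Theory for the Mat\'ern family}

A Mat\'ern (cross-)covariance with smoothness $\nu>0$ is a multiple of $t^\nu K_\nu(t)$, where $t$ is a rescaled distance and $K_\nu$ is the modified Bessel function of the second kind. The spectral density of a Mat\'ern field is comparable to $(1+\|\omega\|)^{-2\nu-d}$ on all of $\R^d$ \cite[Chapter 2]{stein}. The following is Corollary 1 of \cite{ds}.

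\begin{corollary}\label{cor:matern}
Let $Y$ follow (\ref{eq:model}) on a bounded set $\calD$ with nonempty interior. Let $(X,W)$ be a non-degenerate bivariate Mat\'ern GRF with smoothnesses $\nu_X,\nu_W$ and cross-smoothness $\nu_{XW}$.
\begin{enumerate}
\item[(a)] If $\nu_X<\min(\nu_{XW},\nu_W+d/2)$, then $\hat\beta_n(X,Y)$, computed on any cube in $\calD$ with a filter of order $q>\nu_X$, is consistent for $\beta$.
\item[(b)] If $\nu_X>\nu_W+d/2$, then no estimator of $\beta$ is consistent over this family, even over its members with independent $X$ and $W$.
\end{enumerate}
\end{corollary}

Integer smoothness produces a logarithmic term that Assumption \ref{as:local} does not allow. Our variance bound tolerates an arbitrarily small loss in the exponents, so it applies to this case without change.

\section{Discussion}

Both directions reduce to inequalities for finite Gaussian vectors. Consistency needs a Frobenius norm bound for a bilinear form in the filtered observations. Equivalence needs a trace or Frobenius norm bound for their covariance matrices in an orthonormal basis. The second approach also gives an explicit limit, valid for every design in $\calD$, on the information that the data carry about $\beta$.

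We have not treated the boundary $\nu_X=\nu_W+d/2$, or the extensions in \cite{ds} to measurement error, non-stationary fields, multivariate exposures and irregular designs.

\newpage
\begin{center}\LARGE Supplementary materials\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}
\renewcommand\thelemma{S\arabic{lemma}}

\section{Main proofs}

\subsection{Proofs for estimability}

Fix a filter of order $q$. For a function $C$ and $j\in\mathbb Z^d$, define
\[
\Lambda_hC(j)=\sum_{i,i'}w_iw_{i'}\,C\big(h(j+i-i')\big),
\]
so that $\cov(D_hZ_k(s+hj),D_hZ_\ell(s))=\Lambda_hC_{k\ell}(j)$. The operator $\Lambda_h$ annihilates polynomials of degree less than $2q$, because a monomial in $(i,i')$ of such a degree has degree less than $q$ in $i$ or in $i'$.

For $0<a<2q$, write $C\in\calR_a$ if $C$ is smooth on a punctured ball about $0$ and, for some polynomial $P$ of degree less than $2q$,
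\begin{equation}\label{eq:class}
C(u)=P(u)+O(\|u\|^a),\qquad \partial^\gamma C(u)=O(\|u\|^{a-2q})\ \text{ for }|\gamma|=2q,
\end{equation}
as $u\to0$. Under Assumption \ref{as:local}, $A(\|u\|)$ is a power series in $\|u\|^2$. Taking $P$ to be its Taylor polynomial shows that $C\in\calR_a$ for all $0<a<\min(\alpha,2q)$.

\begin{lemma}\label{lem:decay}
If $C\in\calR_a$, there is $\delta>0$ such that
\[
|\Lambda_hC(j)|\le Mh^a(1+\|j\|)^{a-2q}\qquad\text{whenever }h\le\delta\text{ and }h\|j\|\le\delta.
\]
\end{lemma}

\begin{proof}
Let $\rho\ge1$ bound the diameter of the support of $w$. Choose $\delta$ so that the bounds in (\ref{eq:class}) hold for $0<\|u\|\le(1+\rho)\delta$. If $\|j\|\le2\rho$, subtract $P$ from $C$. Each term of the sum is then $O(h^a)$. If $\|j\|>2\rho$, subtract instead the Taylor polynomial of $C$ at $hj$ of degree $2q-1$. The ball of radius $\rho h$ about $hj$ stays at distance at least $h\|j\|/2$ from the origin, so each term is then $O\big(h^{2q}(h\|j\|)^{a-2q}\big)$.
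\end{proof}

\begin{lemma}\label{lem:var}
If $C_{kk}\in\calR_a$ and $C_{\ell\ell}\in\calR_b$, then $\var(T_{k\ell})=O(h^\lambda)$ for every $\lambda<\min(a+b+d,\,4q)$.
\end{lemma}

\begin{proof}
Zero-mean jointly Gaussian vectors $U,V$ of equal length can be written as $U=G_1\xi$ and $V=G_2\xi$ with $\xi$ standard normal. The variance of $\xi^TG\xi$ is $2\|(G+G^T)/2\|_F^2\le2\|G\|_F^2$. Hence
\begin{equation}\label{eq:trace}
\var(U^TV)\le2\|G_1^TG_2\|_F^2=2\tr\{\cov(U)\cov(V)\}.
\end{equation}
Take $\delta$ from Lemma \ref{lem:decay}, valid for both covariances, and partition $[0,L]^d$ into a fixed number of cubes of diameter at most $\delta$. Standard deviations are subadditive, so it suffices to treat the terms of $T_{k\ell}$ from one cube. By (\ref{eq:trace}), Lemma \ref{lem:decay} and $N\asymp h^{-d}$, their sum has variance at most
\[
Mh^{a+b+d}\sum_{\|j\|\le\delta/h}(1+\|j\|)^{a+b-4q}
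\;\le\;Mh^\lambda\sum_{j\in\mathbb Z^d}(1+\|j\|)^{\lambda-4q-d}.
\]
The inequality uses $h\le2\delta/(1+\|j\|)$, raised to the positive power $a+b+d-\lambda$. The last series converges because $\lambda<4q$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $0<\alpha<2q$ is not an even integer, then $\eta_\alpha=\sum_{i,i'}w_iw_{i'}\|i-i'\|^\alpha$ is nonzero.
\end{lemma}

\begin{proof}
Let $g(t)=e^{-t}-\sum_{0\le k<\alpha/2}(-t)^k/k!$. Since $\alpha/2$ is not an integer, $m_\alpha=\int_0^\infty g(t)t^{-1-\alpha/2}dt$ converges absolutely. By scaling, $m_\alpha\|x\|^\alpha=\int_0^\infty g(t\|x\|^2)t^{-1-\alpha/2}dt$ for all $x$. Put $x=i-i'$ and sum against $w_iw_{i'}$. The polynomial terms have degree less than $2q$ and drop out, leaving
\[
m_\alpha\eta_\alpha=\int_0^\infty\Big(\sum_{i,i'}w_iw_{i'}e^{-t\|i-i'\|^2}\Big)t^{-1-\alpha/2}\,dt.
\]
This is positive because the Gaussian kernel is strictly positive definite.
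\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:suff}}]
Write $\alpha=\alpha_{11}$. Since $E\,T_{1\ell}=\Lambda_hC_{1\ell}(0)$ and $\Lambda_h$ removes the polynomial parts, Assumption \ref{as:local} and (\ref{eq:cross}) give
\[
h^{-\alpha}E\,T_{11}\to c_{11}\eta_\alpha,\qquad h^{-\alpha}E\,T_{12}\to\theta c_{11}\eta_\alpha.
\]
Here $c_{11}\eta_\alpha\ne0$ by Lemma \ref{lem:nonzero}. As $\alpha<\alpha_{22}+d$, we can choose $0<a<\alpha$ and $0<b<\min(\alpha,\alpha_{22})$ with $a+b+d>2\alpha$ and $b\le a$. Then $C_{11}\in\calR_a$, and both $C_{11}$ and $C_{22}$ lie in $\calR_b$. Since also $4q>2\alpha$, Lemma \ref{lem:var} applies with some $\lambda>2\alpha$ and yields
\begin{equation}\label{eq:small}
\var(T_{11})+\var(T_{12})=o(h^{2\alpha}).
\end{equation}
By Chebyshev's inequality, $T_{12}/T_{11}\to\theta$ in probability. Given two fields with different values of $\theta$, take a filter of high enough order for both, and a subsequence along which the estimator converges almost surely under both laws. The two limits differ, so the laws are orthogonal. This proves (a).

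Under the hypotheses of (b), the field $(X,W)$ satisfies (\ref{eq:cross}) with $\theta=0$. By linearity, $\hat\beta_n(X,Y)=\beta+\hat\beta_n(X,W)\to\beta$.
\end{proof}

\subsection{Proofs of equivalence}

\begin{lemma}\label{lem:entropy}
If $J=\sup_SJ_S<\infty$, then $\calP_0\equiv\calP_1$.
\end{lemma}

\begin{proof}
Let $B$ be an event that depends on finitely many locations. The log-sum inequality for the partition $\{B,B^c\}$ gives
\[
J\ge\calP_0(B)\log\frac{\calP_0(B)}{\calP_1(B)}+\calP_0(B^c)\log\frac{\calP_0(B^c)}{\calP_1(B^c)}
\ge\calP_0(B)\log\frac1{\calP_1(B)}-\log2.
\]
Such events form a generating algebra, so they approximate every event in the measure $\calP_0+\calP_1$. If some event were null for $\calP_1$ but not for $\calP_0$, the right side would tend to infinity along its approximations. Hence $\calP_0\ll\calP_1$, and the converse holds by symmetry.
\end{proof}

The next lemma provides the change of basis. Its matrix $Q$ does not depend on the spectral density, so the same basis serves for two fields at once.

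\begin{lemma}\label{lem:basis}
Let $\phi_1,\dots,\phi_p$ be weights and $\Phi=\diag(\phi_k^2)$. There is $\kappa<\infty$ such that, for each finite $S\subset\calD$, there exist orthonormal functions $u_1,\dots,u_{p|S|}\in L^2(\R^d;\mathbb C^p)$ and an invertible complex matrix $Q$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\omega$, $\sum_j\|u_j(\omega)\|^2\le\kappa$.
\item[(ii)] If $\Sigma$ is the covariance matrix on $S$ of a $p$-variate stationary field with spectral density $F$, then $\tilde\Sigma=Q^*\Sigma Q$ has entries
\[
\tilde\Sigma_{jj'}=\int u_j^*\,\Phi^{-1/2}F\Phi^{-1/2}\,u_{j'}\,d\omega.
\]
In particular, $F\ge c\Phi$ implies $\tilde\Sigma\ge cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in S$ and $1\le k\le p$, let $v_{s,k}(\omega)=e^{-\iota s^T\omega}\phi_k(\omega)e_k$, where $e_k$ is the $k$th coordinate vector. Then
\[
C_{k\ell}(s-s')=\int v_{s,k}^*\,\Phi^{-1/2}F\Phi^{-1/2}\,v_{s',\ell}\,d\omega.
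\]
The functions $v_{s,k}$ are linearly independent, since distinct exponentials are and $\phi_k>0$. Let $(u_j)$ be an orthonormal basis of their span, and let the $j$th column of $Q$ hold the coefficients of $u_j$. This gives (ii).

Multiplication by $e^{-\iota s^T\omega}$ translates the inverse Fourier transform by $s$. As $\calD$ is bounded, there is a cube $\mathcal K$, independent of $S$, outside which the inverse transforms of all the $v_{s,k}$ vanish. By Plancherel's theorem,
\[
u_j(\omega)=(2\pi)^{-d/2}\int_{\mathcal K}e^{-\iota x^T\omega}\psi_j(x)\,dx
\]
with $(\psi_j)$ orthonormal in $L^2(\mathcal K;\mathbb C^p)$. The $k$th component of $u_j(\omega)$ is thus the inner product of $\psi_j$ with the function $x\mapsto(2\pi)^{-d/2}e^{\iota x^T\omega}e_k$, whose squared norm is $(2\pi)^{-d}|\mathcal K|$. Bessel's inequality, summed over $k$, gives (i) with $\kappa=p(2\pi)^{-d}|\mathcal K|$.
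\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:equiv}}]
Fix $S$, and let $\Sigma_0,\Sigma_1$ be the two covariance matrices on $S$. In the basis of Lemma \ref{lem:basis}, $\tilde\Sigma_0\ge cI$ and $\tilde\Sigma_1\ge cI$, and $\Delta=\tilde\Sigma_1-\tilde\Sigma_0$ has entries $\int u_j^*Hu_{j'}$. Apply Bessel's inequality to each $Hu_{j'}$, and then use (i):
\[
\|\Delta\|_F^2\le\sum_{j'}\int\|Hu_{j'}\|^2\,d\omega\le\kappa\int\|H\|^2\,d\omega.
\]
For zero-mean normal laws, $2J_S=\tr(\Sigma_0^{-1}\Sigma_1+\Sigma_1^{-1}\Sigma_0-2I)$. This trace is unchanged when each $\Sigma_i$ is replaced by $Q^*\Sigma_iQ$. Therefore
\[
2J_S=\tr\big(\tilde\Sigma_0^{-1}\Delta\tilde\Sigma_1^{-1}\Delta\big)
=\big\|\tilde\Sigma_0^{-1/2}\Delta\tilde\Sigma_1^{-1/2}\big\|_F^2\le c^{-2}\|\Delta\|_F^2.
\]
The stated bound follows, and Lemma \ref{lem:entropy} gives equivalence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:nec}}]
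Fix $S$ and apply Lemma \ref{lem:basis} with $p=1$ to the covariance matrices $\Sigma_X,\Sigma_W$ of the vectors $X_S,W_S$ of values on $S$. Then $\tilde\Sigma_W\ge cI$, so $\Sigma_W$ is invertible. The law of $X_S$ does not depend on $\beta$, and $Y_S$ given $X_S$ is $N(\beta X_S,\Sigma_W)$. Hence
\[
J_S=(\beta_1-\beta_0)^2\,E\big(X_S^T\Sigma_W^{-1}X_S\big)=(\beta_1-\beta_0)^2\tr\big(\Sigma_W^{-1}\Sigma_X\big).
\]
By (ii) and then (i),
\[
\tr\big(\Sigma_W^{-1}\Sigma_X\big)=\tr\big(\tilde\Sigma_W^{-1}\tilde\Sigma_X\big)
\le\frac{\tr\tilde\Sigma_X}{c}
=\frac1c\int\sum_j|u_j|^2\,\frac{f_X}{\phi^2}\,d\omega
\le\frac\kappa c\int\frac{f_X}{\phi^2}\,d\omega.
\]
Lemma \ref{lem:entropy} completes the proof.
\end{proof}

\subsection{Proof for the Mat\'ern family}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:matern}}]
\emph{Part (a).} By stationarity we may take the cube to be $[0,L]^d$. The series for $K_\nu$ \cite[10.25.2, 10.27.4, 10.31.1]{nist} give
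\[
t^\nu K_\nu(t)=A_1(t^2)+t^{2\nu}(\log t)^{\epsilon}A_2(t^2),
\]
where $A_1,A_2$ are entire, and $\epsilon$ is $1$ for integer $\nu$ and $0$ otherwise. A Mat\'ern (cross-)covariance therefore lies in $\calR_a$ for all $0<a<\min(2\nu,2q)$.

Take $(Z_1,Z_2)=(X,W)$, $\alpha=2\nu_X$ and $\alpha_{22}=2\nu_W$. The derivation of (\ref{eq:small}) used only membership in these classes, so it still holds. Lemma \ref{lem:decay} with $j=0$ and $\alpha<a<\min(2\nu_{XW},2q)$ gives $E\,T_{12}=o(h^\alpha)$. Let $\hat w(\xi)=\sum_iw_ie^{\iota i^T\xi}$, a nonzero trigonometric polynomial. For $h\le1$ and some $c>0$,
\[
E\,T_{11}=\int|\hat w(h\omega)|^2f_X(\omega)\,d\omega\ge c\,h^\alpha\int_{\|\xi\|\ge1}|\hat w(\xi)|^2\|\xi\|^{-\alpha-d}\,d\xi,
\]
and the last integral is positive. Thus $T_{11}/E\,T_{11}\to1$ and $T_{12}/E\,T_{11}\to0$ in probability, which gives $\hat\beta_n(X,Y)\to\beta$.

\emph{Part (b).} Weights with power decay are known to exist \cite{bachoc}, and a convolution produces one. Let $\tau=\nu_W+d/2$ and $g(\omega)=(1+\|\omega\|)^{-\tau}$, so that $g\in L^2$. Choose a nonzero, smooth, compactly supported function $\chi$, and set $\phi=g*|\hat\chi|^2$. The inverse transform of $\phi$ is an $L^2$ function times a smooth compactly supported function, so $\phi$ is a weight. Since
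\[
(1+\|\xi\|)^{-\tau}\le g(\omega-\xi)/g(\omega)\le(1+\|\xi\|)^{\tau}
\]
and $\hat\chi$ decays rapidly, $\phi$ is comparable to $g$ on $\R^d$. Hence $f_W\ge c\phi^2$ for some $c>0$, and
\[
\int\frac{f_X}{\phi^2}\,d\omega\le M\int(1+\|\omega\|)^{-2(\nu_X-\nu_W)}\,d\omega<\infty
\]
because $2(\nu_X-\nu_W)>d$. Theorem \ref{th:nec} applies when $X$ and $W$ are independent.
\end{proof}

\end{document}
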